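# One Molecule for Every Shape: Kolmogorov-Optimal Folding in Oritatami

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oritatami system (OS) models a molecule that folds while it is being transcribed. Every finite shape $S$ can be folded after upscaling, but the known constructions spell out the fold bead by bead, so the molecule is as long to describe as the shape is large. We determine how short the description can be in terms of the Kolmogorov complexity $K(S)$.

We construct one periodic transcript and one attraction rule that fold an upscaled copy of any $S$ from a seed of $O(K(S))$ beads. With the seed and the rule fixed instead, a period of $O(K(S))$ beads suffices. If the rule may depend on $S$, a constant-size seed and a period of $O(\sqrt{K(S)})$ beads suffice. All three bounds are optimal for every shape. The systems are deterministic, cover the upscaled shape exactly, and stop by themselves. They have delay 2, which is the least possible for our scaling scheme.

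## 1 Introduction

An RNA strand begins to fold before its transcription is over. Geary, Rothemund and Andersen showed that this process can be programmed, by designing genes whose transcripts fold into prescribed tiles [6]. A circular gene can be transcribed over and over, so a short gene can produce a very long strand. It is natural to ask how short a gene for a given shape can be.

The oritatami model [4] makes the question precise. A sequence of *beads*, the *transcript*, is laid on the triangular lattice one bead at a time, starting from a *seed*. Each bead settles where it and the next $\delta-1$ beads can form the most bonds. The parameter $\delta$ is the *delay*.

Demaine et al. [2] proved that every finite shape can be folded at scale 3 with delay 1, from a seed of three beads. Han and Kim [7] treated upscaled paths. In both papers the transcript is hard-coded, with one symbol for each point of the result. Periodic transcripts are known to compute: they simulate Turing machines [5], cellular automata [13], and the self-avoiding machines called turedos [12, 11]. Those simulations do not prescribe the exact set of lattice points covered. Periodic transcripts have also been designed for particular shapes, namely finite parts of the Heighway dragon [10] and squares. For the latter, Fazekas et al. [3] fold scaled $n\times n$ squares at delay 3 from seeds of size $\Theta(\log n)$. Kano and Seki [8] study the complexity of checking that a given system folds a given shape.

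For tile assembly, Soloveichik and Winfree [14] answered the corresponding question for all shapes: up to scale, $S$ needs $\Theta(K(S)/\log K(S))$ tile types. To our knowledge, no such theorem was known for oritatami.

**Our results.** An OS can store information in its seed, its transcript or its rule. We find the cost of an arbitrary shape in each case (Theorems 2 and 3, Section 3).

| What may depend on $S$ | What is measured | Optimal value |
|---|---|---|
| the seed only | seed size | $\Theta(K(S))$ |
| the period only | period length | $\Theta(K(S))$ |
| seed, period and rule | seed size + period length | $\Theta(\sqrt{K(S)})$ |

The first line gives a single molecule that folds every shape. The last shows that $O(\sqrt{K(S)})$ bead types suffice, almost quadratically fewer than the number of tile types needed.

The difficulty is that a periodic transcript produces the same beads whatever the computation does, and none of them may be left outside the shape. We proceed in three steps.

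1. We design a $5\times5$ patch that folds in one of two mirror-image ways, according to the patch it meets (Theorem 6, Section 4).
2. We arrange patches into blocks that store data in the *order* in which they are filled. This simulates a finite-state machine walking on the plane, with no gap and no overflow (Theorem 7, Section 5).
3. We program that machine to run a shortest program for $S$, fill the shape, and end in a dead end next to its starting point (Section 6).

Section 7 shows that delay 1 does not suffice. The case checks for the first two steps are in Appendices A and B.

**Note that** several ideas come from earlier work. Step 3 follows the plan of [14], in which a first square computes and later squares pass on instructions. Its tour comes from the classical correspondence between spanning trees and Hamiltonian cycles of the Manhattan lattice [9]. Offsets in a transcript carry data in [13, 12], and our machine is a restricted turedo. A quadratic saving from an arbitrary binding relation appears in the flexible glue model [1].

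Our constants are very large. As in [14], the scale grows with the running time of the program, and it has no computable bound (Proposition 4). Our scheme is a valid scaling scheme in the sense of [2], but it is not one of their three hexagonal families. We leave the question open for those.

## 2 Definitions

### 2.1 Oritatami system

The triangular lattice $\mathbb T$ has the *sites* $\mathbb Z^2$, two sites being adjacent when they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. We draw $x$ eastwards and $y$ northwards.

An OS consists of a finite set $B$ of bead types, a transcript $w$ over $B$, a symmetric *rule* $\heartsuit\subseteq B^2$ and a delay $\delta$. A *configuration* is a self-avoiding path labelled by a prefix of $w$. We use maximal arity throughout. Thus there is a *bond* between any two adjacent, non-consecutive beads whose types attract each other.

Folding starts from a seed configuration. The next bead is fixed at a free neighbor of the last fixed bead, chosen to maximize the number of bonds of the best elongation by $\delta$ beads in total. If there is only one free neighbor, the bead goes there. If there is none, the folding *halts*. The OS is *deterministic* if the choice is always unique. Our proofs hold whether or not elongations cut short by a dead end are allowed to compete.

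The OS is *periodic* if $w=uv^\omega$, where $u$ labels the seed. The word $v$ is its *period*.

A *partner* of a bead is an earlier bead that attracts it, other than the bead just before it. We count each bond at its later end. We will specify a planned site for every bead and apply the following.

**Observation 1.** Let $\delta=2$, and let $z,z'$ be the next two beads. Suppose that $z'$ never makes more bonds in a 2-elongation than it does in the planned one, and that $z$ makes strictly fewer bonds at every other site than at its planned site. Then $z$ is fixed at its planned site.

### 2.2 Shape folding and scaling

A *shape* is a finite connected subset of $\mathbb T$, taken up to translation. An OS *folds* a shape if it is deterministic, halts, and covers exactly that shape. We write $K(S)\ge1$ for the length of a shortest program that lists $S$ on a fixed universal machine.

Let $R_n(Q)=nQ+\{0,\dots,n-1\}^2$. This is the scaling of [14], read in lattice coordinates. Call $Q$ *edge-connected* if it is connected without using the direction $\pm(1,1)$.

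The scheme $\mathscr B_2$ of [2] replaces each point $(i,j)$ by the seven-point hexagon centered at $i(1,-2)+j(2,3)$. These hexagons tile $\mathbb T$. Each is edge-connected, and neighboring ones touch horizontally or vertically, so $\mathscr B_2(S)$ is always edge-connected. For $n\ge2$ we use the scheme
$$\mathscr D_n(S)=R_n(\mathscr B_2(S)).$$
Its cells are translates of one shape, they tile $\mathbb T$, and two cells touch exactly when the corresponding points are adjacent.

### 2.3 Manhattan walks

Now regard the points of $\mathbb Z^2$ as unit square *cells*. In the *Manhattan lattice*, the cell $(x,y)$ has the two out-neighbors $(x+(-1)^y,y)$ and $(x,y+(-1)^x)$. So even rows run east and even columns run north.

A cell meets its two in-neighbors at its *entry corner*, and its two out-neighbors at the opposite *exit corner*. Of the four cells around such a corner, two are in-neighbors of both of the others.

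The *phase* $x+y+2xy \bmod 4$ increases by 1 along each edge. Among the eight cells around a given cell, only the diagonal cells at its entry and exit corners have the same phase as it.

A *walk* is a self-avoiding directed path $c_0=(0,0),c_1,\dots$, so $c_t$ has phase $t\bmod4$. The *flank* of $c_t$ is its in-neighbor other than $c_{t-1}$. The walk goes *straight* at $c_t$ if $c_{t+1}-c_t=c_t-c_{t-1}$, and otherwise it *turns*.

The maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x+1,-y)$ preserve the lattice. We may therefore describe any step in a *frame* where the current cell is $(0,0)$ and is entered from the west, or from the south, as we prefer. For odd $m$, the aligned $m\times m$ squares of cells again form a Manhattan lattice.

## 3 The program size of a finite shape

**Theorem 2.** There are a bead type set $B$, a rule $\heartsuit$, a word $v$ and a seed $\sigma$ with the following property. For every shape $S$ there is a periodic OS of delay 2 of each of the following kinds that folds $\mathscr D_n(S)$ for some $n$:

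1. with bead types $B$, rule $\heartsuit$, period $v$, and a seed of size $O(K(S))$;
2. with bead types $B$, rule $\heartsuit$, seed $\sigma$, and a period of length $O(K(S))$;
3. with a seed of size $|\sigma|$, and with period length and number of bead types $O(\sqrt{K(S)})$.

The scale $n$ is polynomial in $|S|$ and in the running time of a shortest program for $S$.

Sections 4 to 6 prove this theorem. We first show that it cannot be improved.

**Theorem 3.** Suppose that a periodic OS with delay $\delta$, seed size $s$ and period length $p$ folds $\mathscr D_n(S)$. Then $K(S)=O((s+p)^2+\log\delta)$. For fixed $B$, $\heartsuit$ and $\delta$, we have $K(S)=O(s+p)$.

*Proof.* At most $s+p$ bead types occur. So the OS and its seed can be described in $O((s+p)^2+\log\delta)$ bits, and in $O(s+p)$ bits in the second case. Running the OS yields $\mathscr D_n(S)$.

The rightmost column of $\mathscr B_2(S)$ contains two consecutive points from each hexagon that meets it. These pairs do not touch, since centers in one column differ by multiples of $(0,7)$. Hence every maximal run in the rightmost column of $\mathscr D_n(S)$ has length $2n$. This gives $n$ and the position of one cell, and therefore $S$. ∎

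**Proposition 4.** Theorem 2 cannot hold with $n\le g(|S|)$ for a computable function $g$.

*Proof.* There are at least $2^k$ shapes with at most $2k+2$ points, for instance combs. There are only $2^{O(k^{2/3})}$ periodic systems of delay 2 with $s+p\le k^{1/3}$, and each determines at most one $S$. So for large $k$, one of these shapes is folded by no such system at any scale up to $g(|S|)$. The first such shape can be computed from $k$, because each simulation can be cut off once it exceeds the target size. Its complexity is thus $O(\log k)$, and Theorem 2 would fold it with $s+p=O(\log k)$. This is a contradiction. ∎

## 4 Folding steered walks with delay 2

### 4.1 Key definitions

A *steering table* consists of a finite set $I$ of *types*, each with a phase, a partial map $\mathrm{prev}:I\to I$, and a set $\Sigma\subseteq I\times I$. Given types $\tau_1,\tau_2,\dots$ with $\tau_t$ of phase $t\bmod 4$, it extends a walk as follows.

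On entering $c_t$, the walk *aims* straight if the flank is an earlier cell $c_s$ with $(\tau_t,\tau_s)\in\Sigma$. Otherwise it aims to turn. It moves to the cell it aims at if that cell is unvisited. If not, it is *deflected* to the other out-neighbor. It halts if both out-neighbors are visited.

The process starts from an *initial walk* that contains both out-neighbors of $c_0$. The cells of the initial walk other than $c_0$ have prescribed aims, which must satisfy two invariants. The process preserves both.

- **(I1)** A visited cell whose flank is unvisited aims to turn.
- **(I2)** A visited cell, other than the last, that has an unvisited out-neighbor aims at its successor.

**Definition 5.** A run is *sound* if every cell $c_t$ after the initial walk satisfies:

- **(S1)** $(\tau_t,\tau_{t-1})\notin\Sigma$;
- **(S2)** if the walk was deflected at $c_{t-1}$, then $\tau_{t-1}=\mathrm{prev}(\tau_t)$ and the flank of $c_t$ is already visited;
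- **(S3)** if the flank of $c_t$ is already visited, its type is not $\mathrm{prev}(\tau_t)$.

**Theorem 6.** For every steering table there is a rule on $(I\times\{1,\dots,25\})\cup\{0\}$ that folds every sound run, in the following sense. Write $0^{25}$ for $c_0$ and $(\tau_t,1)\cdots(\tau_t,25)$ for $c_t$. From a seed covering $R_5$ of the initial walk, this transcript folds deterministically at delay 2. It covers exactly $R_5$ of the walk, and it halts if the run does.

### 4.2 Design of the patches

Each cell is filled by a *patch* of 25 beads. Call a patch or a type *even* or *odd* according to its phase. Use the frame in which the patch occupies $\{0,\dots,4\}^2$ and its predecessor lies to the west. In this frame the diagonal adjacency is $\pm(1,1)$ for an even patch and $\pm(1,-1)$ for an odd one.

```
           even patch              odd patch
y=4     7   8   9  24  25       9  10  12  24  25
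y=3     6   5  10  23  22       7   8  11  13  23
y=2     3   4  11  21  20       5   6  15  14  22
y=1     2  12  14  16  19       2   4  16  19  21
y=0     1  13  15  17  18       1   3  17  18  20
```
**Fig. 1.** The planned sites when the cell aims to turn. When it aims straight, exchange $x$ and $y$.

In both orientations, bead 24 lies on the side facing the cell aimed at. Bead 2 lies against the predecessor when the aim is to turn, and against the flank otherwise. We call that neighbor the *wall* of the patch.

The bead type 0 attracts nothing. Within a type, $(i,k)$ attracts $(i,k')$ when $|k-k'|>1$ and the two numbers are adjacent in the corresponding grid of Fig. 1. The remaining attractions are the following, where $j$ ranges over the types of the parity opposite to $i$.

| Bead | Always attracts | Also, if $j=\mathrm{prev}(i)$ | Also, if $(i,j)\in\Sigma$ |
|---|---|---|---|
| $(i,1)$, $i$ odd | $(j,24)$ | | |
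| $(i,2)$, $i$ odd | $(j,9)$ | $(j,20)$ | $(j,20),(j,22)$ |
| $(i,1)$, $i$ even | $(j,25)$, and $(i',1)$ for all even $i'$ | | |
| $(i,2)$, $i$ even | $(j,24),(j,25)$ | | $(j,23)$ |
| $(i,3)$, $i$ even | $(j,12)$ | $(j,22)$ | $(j,22),(j,23)$ |

The predecessor and the flank compete for the first beads of the patch, and the flank wins exactly when the pair of types is in $\Sigma$. The rest of the patch supports itself, so it carries this decision to the exit corner. Appendix A checks every bead and proves Theorem 6.

## 5 Folding finite-state crawlers exactly

### 5.1 Crawlers

A *crawler* has:

- a finite set $\Gamma$ of *symbols*, each of which prescribes "straight" or "turn", and an initial symbol $\gamma_0$;
- a finite set $L$ of *labels*, each with a phase;
- a *sensor* $\rho:L\times L\times\Gamma\to\{1,\dots,R\}$;
- a transition map $F:L\times\Gamma\times\{0,\dots,R\}\to\Gamma$.

It is driven by labels $\ell_0,\ell_1,\dots$, with $\ell_t$ of phase $t\bmod4$. On entering $c_t$, its *reading* is $r=\rho(\ell_t,\ell_s,\gamma_s)$ if the flank is an earlier cell $c_s$, and $r=0$ otherwise. It writes $\gamma_t=F(\ell_t,\gamma_{t-1},r)$ and moves as $\gamma_t$ prescribes. The cell $c_0$ counts as entered from the south.

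The crawler halts when both out-neighbors are visited. We consider only runs that never otherwise prescribe a visited cell.

**Theorem 7.** For every crawler there are an odd integer $m$, depending only on $|\Gamma|$ and $R$, and a rule on $(L\times\{1,\dots,25m^2\})\cup\{0\}$ with the following property. Given a run, replace each label $\ell$ by $(\ell,1)\cdots(\ell,25m^2)$, and change the first 25 beads to 0. This transcript folds deterministically at delay 2, covers exactly $R_{5m}$ of the crawler's walk, and halts if the crawler does. The seed may be the part covering any positive number of initial cells, and it depends only on their labels.

### 5.2 Design of the blocks

Each cell of the crawler becomes a *block* of $m\times m$ cells of a steered walk. The cell visited at time $t\in\{0,\dots,m^2-1\}$ within a block of label $\ell$ has type $(\ell,t)$. Its phase is that of $\ell$ plus $t$. We set $\mathrm{prev}(\ell,t)=(\ell,t-1)$ for $t\ge1$, and leave $\mathrm{prev}(\ell,0)$ undefined.

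Use the frame in which the block is entered from the south at its south-west cell. The previous block is then the *south* block, and the flank is the *west* block.

**Codes.** Let $G=|\Gamma|$. Give each symbol a *pending code* and a *final code*, all distinct, among the numbers $2\cdot101^i$ with $1\le i\le 2G$. Let $C$ be the largest of these. Also give each symbol $\gamma$ its own number $p(\gamma)=3\cdot101^i$ with $2G<i\le3G$.

Put $k_r=C+2r$ for $1\le r\le R$, and $k_0=C+2R+2$. Fix $m\equiv5\pmod6$ with $m>101^{3G+2}+100k_0$.

**Bands.** Band 0 consists of rows 0 to 4 of the block. Band $k\ge1$ consists of rows $3k+2$ to $3k+4$. The last band has even index. Even bands are crossed eastwards and odd bands westwards. In a band we use coordinates $(u,j)$, where $u$ is the distance from the side where the band starts and $j$ is the row within the band.

A band with odd *break* $a$ is filled in three parts:

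1. the *first rectangle* $u<a$, row by row in alternating directions;
2. the column $u=a$, downwards;
3. the *second rectangle* $u>a$, row by row.

A band of height 3 may also have a *flap*. It then starts with the cells $(0,0),(0,1),(0,2),(1,2),(1,1),(1,0)$, and its first rectangle is $2\le u<a$. In all cases the band follows the Manhattan directions and ends at its far top corner.

```
 10  11  12  13  14  15  24  25  26        2   3  12  13  14  15  24  25  26
  9   8   7   6   5  16  23  22  21        1   4  11  10   9  16  23  22  21
  0   1   2   3   4  17  18  19  20        0   5   6   7   8  17  18  19  20
```
**Fig. 2.** Visiting times in a band of width 9 with break 5, without and with a flap.

**Routes.** The *route* $(\gamma,r,\gamma')$ fills a block as follows.

- Band 0 has break $p(\gamma)$.
- Band $k\ge1$ has break $m-c$. Here $c$ is the pending code of $\gamma$ if $k<k_r$, and the final code of $\gamma'$ if $k\ge k_r$.
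- If $r\ne0$, band $k_r$ has a flap. There is no other flap.
- From the north-east cell, the route leaves northwards if $\gamma'$ prescribes "straight", and eastwards otherwise.

We say that the block *displays* $\gamma'$. All routes cover the same cells, but the times along the north and east sides reveal $\gamma'$.

A *context* consists of a label $\ell$, a south block, and possibly west, north and east blocks. Each of these blocks has an arbitrary route and an arbitrary label of the correct phase. Let $\gamma$ be the symbol displayed by the south block, and let $r$ be the reading determined by $\ell$ and the west block. The *intended route* in this context is $(\gamma,r,F(\ell,\gamma,r))$.

Call a cell of this route *forced* if the out-neighbor that the route does not take is an earlier cell of the route or lies in the south block. The cell $(0,1)$ of a flap is also called forced, since its other out-neighbor lies in the west block, which is then present. The *pair* of a cell whose flank is already visited consists of its own type and the type of its flank.

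**Lemma 8 (Key separation lemma).** An unforced cell at which an intended route goes straight has an already visited flank. Its pair is never the pair of an unforced cell at which an intended route turns, in any context.

The proof is in Appendix B. Its main point is that the sum of the two times in a pair determines the break of the band.

*Proof of Theorem 7.* Let $\Sigma$ be the set of pairs of unforced straight cells, over all contexts. A steered walk follows the intended route at forced cells because it has no alternative. It follows the route at the other cells by Lemma 8. By induction on the blocks, it simulates the crawler and halts when the crawler does.

Fill the first block with the route $(\gamma_0,0,\gamma_0)$. Let its cells whose flank is outside the block aim to turn, and let the others aim at their successors. A cell with both its flank and an out-neighbor outside the block is a north-west or south-east corner, where the route does turn. So (I1) and (I2) hold. Any further blocks of the seed are taken from the run itself.

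It remains to check soundness. A flank lies either in the same block, where it is not the preceding cell, or in an adjacent block, whose label has a different phase. This gives (S3). It also gives (S1), since the first cell of a block always turns and so contributes no pair to $\Sigma$.

The last cell of a block is unforced, so it is never deflected. Hence a deflection leads to a cell of the same block, which gives the first half of (S2). The cell causing the deflection is not $c_0$, because the in-neighbors of $c_0$ are last cells of blocks. That cell was therefore entered from the flank of the new cell, which gives the second half. Theorem 6 now applies. ∎

## 6 Self-assembling finite shapes from shortest programs

We now prove Theorem 2 by programming a crawler. Each label carries a *letter* in $\{0,1,\#\}$, and $F$ uses nothing else of the label. The sensor returns the symbol of the flank together with a bit $\theta(\ell_t,\ell_s)$, where $\theta:L\times L\to\{0,1\}$ is an arbitrary *table*. Thus $\Gamma$, $R$ and $m$ will not depend on $L$ or $\theta$.

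When the crawler lays a row on top of another, each cell in an even column has the cell below as its predecessor or flank. We regard the even columns as a *tape* whose two end cells are flagged. Laying a row is then one pass of a finite transducer over the tape, and successive passes go in opposite directions.

### 6.1 The tour

Let $Q=\mathscr B_2(S)$. Its rightmost column contains two consecutive points. Translate $Q$ so that they are $(-1,0)$ and $(-1,-1)$.

Replace each $q\in Q$ by the four cells $2q+\{1,2\}\times\{0,1\}$, which form a directed 4-cycle of the Manhattan lattice. Take a spanning tree of $Q$ with horizontal and vertical edges. For each tree edge, the two cycles have antiparallel edges along their common side. Replace these by the two edges that cross that side. The result is a Hamiltonian cycle $z_0=(0,0),z_1,\dots,z_h$ of a translate of $R_2(Q)$.

Since no point of $Q$ lies further east, $z_1=(0,1)$. The out-neighbors of $z_h$ are $(0,0)$ and $(-1,-1)$, and both belong to the cycle. Let $e_i$ be the *instruction* "straight" or "turn" that the cycle follows at $z_i$.

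The crawler will fill an $N\times N$ *zone* for each of $z_0,\dots,z_h$ in turn, where $N$ is odd. It crosses each zone from its entry corner to its exit corner. At the exit of the last zone both out-neighbors are visited, so it halts. By Theorem 7, the OS then covers exactly
$$R_{5m}(R_N(R_2(Q)))=\mathscr D_{10mN}(S).$$

### 6.2 The zones after the first

Use the frame in which the zone is entered from the south. The adjacent side of the previous zone shows a tape, with one symbol at each even distance from that zone's exit corner.

The first row copies this tape, erases the first instruction it meets, and keeps that instruction in the crawler's state. The following rows copy the tape, turning at the flagged ends.

A marker starts in column 0 and advances by one tape cell every two rows, so that it is in column $2j$ in row $2j$. In that row the crawler picks up the marked tape symbol and stores it on a second track of the row's last cell. When the marker reaches the last column, the zone is a square. The crawler finishes the row and leaves as the instruction says.

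The north and east sides now show the same tape, which is reversed when read from the exit corner. The crawler remembers which way it left, and so knows which track to read next. Because of the reversals, the instructions are used in the right order if the top row of the first zone reads, from west to east and ignoring blanks,
$$e_2\,e_4\,e_6\cdots e_5\,e_3\,e_1.\tag{1}$$

### 6.3 The first zone

The crawler starts eastwards and copies the letters of its labels into the even columns. It stops after copying $\#$. It then completes this row to a square, using the diagonal marker as above.

Next it enlarges the square in *rounds*. From the corner $(k-1,k-1)$ of a $k\times k$ square, it goes:

1. west along row $k$ to $(0,k)$;
2. east along row $k+1$ to $(k,k+1)$;
3. south along column $k$ to $(k,0)$;
4. north along column $k+1$ to $(k+1,k+1)$.

It recognizes the ends of the two columns from flags left on the cells $(k-1,0)$ and $(k,k+1)$, which are flanks at those moments. A round makes one pass in each direction over the tape and adds one tape cell.

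In each round the crawler does two things, on separate tracks.

- It simulates one step of a fixed one-tape Turing machine $M$, whose head starts on the first tape cell and so never reaches the growing end.
- It advances a *pointer* cyclically over the cells of the original tape other than its two ends. In the eastward pass it reads the bit $\theta$ at the pointer, and it writes that bit into the new tape cell.

The machine $M$ first obtains a program $\pi$ as described below. It runs $\pi$ to get $S$, computes the tour, writes (1) on an otherwise blank track, and halts. The crawler then finishes the round and leaves northwards. The side $N$ is the length of the first row plus twice the number of rounds.

### 6.4 Three ways to supply the program

Let $\pi$ be a shortest program for $S$. The first letter on the tape is always 0. The second tells $M$ where to find $\pi$.

**In the seed or in the period.** Take $L=\mathbb Z_4\times\{0,1,\#\}$ and $\theta=0$. This fixes $B$ and $\heartsuit$. Let the labels at even times spell $00\pi\#$, and give the other labels the letter 0. Pad this sequence to a length divisible by 4. It has $2K(S)+O(1)$ labels, and the crawler ignores all later letters. The machine $M$ reads $\pi$ from the tape.

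For item 1 of Theorem 2, put the corresponding blocks in the seed, and continue with the four labels of letter 0 repeated forever. For item 2, repeat the whole sequence forever, and let $\sigma$ be the first block. This seed does not depend on $S$.

**In the rule.** Let $q$ be an odd prime, $L=\mathbb Z_{4q}$ and $\ell_t=t\bmod4q$. Label 2 has letter 1, label $2q$ has letter $\#$, and all others have letter 0. The original tape has $q+1$ cells, so $M$ can find $q$. Let $\theta$ depend only on the two labels modulo $q$.

In round $j\ge0$ the square has side $k=2q+1+2j$. The pointer is in column $x=2i$, where $i$ runs through $1,\dots,q-1$ with period $q-1$. The cell $(x,k+1)$ and its flank $(x,k)$ are visited at the times
$$k^2+k+x\qquad\text{and}\qquad k^2+k-1-x.$$
Modulo $q$, this pair determines both $k^2+k$ and $i$.

By the Chinese remainder theorem, the first $q(q-1)$ rounds realize every combination of $k\bmod q$ and $i$. The expression $k^2+k$ takes $(q+1)/2$ values modulo $q$. So $(q^2-1)/2$ distinct entries of $\theta$ are copied onto the tape, at positions that $M$ can compute.

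We are free to choose these entries. In order of first appearance, let them spell $\pi$ with every bit doubled, followed by $01$. By Bertrand's postulate, some $q=O(\sqrt{K(S)})$ is large enough. The period has $100m^2q$ beads, there are $100m^2q+1$ bead types, and the seed is one block. This proves item 3.

In all three cases, the number of rounds is polynomial in $|S|$ and in the running time of $\pi$. Theorem 2 follows. ∎

If $S$ is itself edge-connected, we may take $Q=R_2(S)$ instead. The same three upper bounds then hold for the plain scaling $R_n(S)$.

## 7 Shapes that need delay 2

**Theorem 9.** Let $S_k=\{(i,i):0\le i<k\}$, so that $K(S_k)=O(\log k)$. For every $n\ge2$, any OS of delay 1 that folds $\mathscr D_n(S_k)$ has a seed of at least $k-1$ beads. Hence no item of Theorem 2 holds at delay 1.

*Proof.* The hexagons of $\mathscr B_2(S_k)$ are centered at the points $i(3,1)$ and occupy disjoint sets of columns. Put $q_i=i(3,1)+(0,-1)$. Then $q_i$ belongs to $\mathscr B_2(S_k)$, while $q_i+(1,0)$ and $q_i+(0,-1)$ do not. So the site $nq_i+(n-1,0)$ has only two neighbors in $\mathscr D_n(S_k)$, and each of them has a neighbor outside the shape.

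Suppose that the bead at this site is neither in the seed nor the last bead. Its two neighbors are then its predecessor and its successor, so it makes no bond when it is placed. At delay 1, a free site outside the shape is at least as good, which is a contradiction. Thus at least $k-1$ of these $k$ sites are in the seed. ∎

## A Technical details for Section 4: proof of Theorem 6

The seed consists of the patches of the initial walk, oriented according to their aims. We assume that all beads so far are at their planned sites, and we fix the beads of the next patch $P$.

The two nascent beads can touch only beads within distance 3 of the last fixed bead. Two facts limit their partners.

- By (I1), every finished patch other than that of $c_0$ has its wall in place. So its bead 2 has no free neighbor, and neither does its bead 3 if the patch is even. The table of Section 4.2 therefore acts in only two ways. It binds beads 1 to 3 of $P$ to patches around the entry corner of $P$. It also binds bead 24 of an even $P$, or bead 25 of an odd $P$, to bead 1 of a patch entered through the exit corner of $P$.
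- A patch within reach that has the same type as $P$ has the same phase, so it lies diagonally at the entry or exit corner. The one at the entry corner is covered on both sides. It can be touched only at its bead 1, only from $(0,0)$, and only if $P$ is even.

### A.1 Entering the patch

Use the frame of Section 4.2, and write $w_y=(-1,y)$ and $s_x=(x,-1)$. The last fixed bead is at $w_0$.

If the flank is visited, it was followed by the diagonal cell, and by (I2) it aimed there. If the flank is unvisited, then the predecessor was not deflected, by (S2), and the diagonal cell is empty or is the inert $c_0$. The neighbors therefore show the following beads.

| $P$ | $w_0,w_1,w_2$, not deflected | $w_0,w_1,w_2$, deflected | $s_0,s_1,s_2$, flank visited |
|---|---|---|---|
| odd | 25, 24, 9 | 25, 22, 20 | 25, 22, 20 |
| even | 25, 24, 12 | 25, 23, 22 | 25, 23, 22 |

Say that the flank *matches* if it is visited and the pair of types is in $\Sigma$. We use (S1) to (S3) without further mention.

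**Odd patch, bead 1.** If the flank is visited, $(0,0)$ is the only free neighbor of $w_0$. Otherwise the only partner of bead 1 within reach is $w_1$, which it touches only from $(0,0)$. Bead 2 makes at most one bond, since beads 9 and 20 of the predecessor have no common neighbor. It makes one at $(0,1)$. So Observation 1 applies.

**Odd patch, bead 2.** It makes exactly one bond at $(0,1)$, with $w_2$. At $(1,0)$ it makes two if the flank matches, and none otherwise. It makes none elsewhere. After either of these two sites, bead 3 can make its only possible bond, with bead 1. So bead 2 takes the planned site.

**Even patch, bead 1.** Suppose that the flank is unvisited. Then bead 1 makes no bond. Bead 2 has the two partners $w_0$ and $w_1$, and touches both only from $(0,1)$. That site is two steps from $w_0$ only through $(0,0)$, so bead 1 goes to $(0,0)$.

Suppose that the flank is visited. The free neighbors of $w_0$ are $(0,0)$ and $(0,1)$. At $(0,0)$, bead 1 binds $s_0$ and bead 1 of the diagonal patch, and bead 2 can then bind $w_0$. This gives at least 3 bonds. At $(0,1)$, bead 1 makes no bond and bead 2 makes at most 2. Again bead 1 goes to $(0,0)$.

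**Even patch, bead 2.** The best totals for beads 2 and 3 are as follows.

| Site of bead 2 | Best total |
|---|---|
| $(0,1)$ | 3 if the predecessor was not deflected, and 2 if it was |
| $(1,0)$ | 4 if the flank matches, and at most 1 otherwise |
| $(1,1)$ | at most 1 |
| outside the cell | at most 2 |

The last case arises only when the flank is unvisited, and then the predecessor was not deflected. Its bound holds because beads 12 and 22 of the predecessor have no common neighbor. So bead 2 goes to $(1,0)$ if the flank matches, and to $(0,1)$ otherwise.

**Even patch, bead 3.** It makes a bond only at the next site along the wall. Bead 4 then binds its only partner, bead 2. Observation 1 applies.

### A.2 The body of the patch

Exchange $x$ and $y$ if necessary, so that $P$ is as in Fig. 1. For now, consider only partners within $P$. Every bead touches all of these at its planned site, so it cannot do better elsewhere.

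In the lists below, $k{:}z$ means that $z$ is a partner of bead $k$, and that the planned site of $k$ is the only free common neighbor of beads $k-1$ and $z$. In the first entry of each list, the other common neighbor belongs to the wall. In the remaining entries it is an earlier bead of $P$.

*Odd:* 3:1, 4:2, 5:2, 6:4, 7:5, 8:6, 9:7, 10:8, 11:8, 12:10, 13:11, 14:11, 15:11, 16:6, 17:4, 18:16, 19:16, 20:18, 21:19, 22:14, 23:13, 24:13, 25:23.

*Even:* 4:2, 5:3, 6:3, 9:5, 10:5, 11:4, 12:4, 13:1, 14:12, 15:13, 16:14, 17:15, 20:16, 21:16, 22:20, 23:21, 24:10, 25:23.

Each listed bead thus loses a bond at any other site, as Observation 1 requires.

Four beads of the even patch remain. Bead 8 touches both of its partners, 5 and 6, only at its planned site. The same holds for bead 19 and its partners 16 and 17. Beads 7 and 18 have no partners. Each of them is fixed correctly because its planned site is the only free site through which the next bead can reach its own.

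### A.3 Leaving the patch

Let $X$ be a visited out-neighbor of $P$ other than $c_0$, if there is one. Then the diagonal patch $Y$ at the exit corner is visited too, and $X$ was entered from it. If there is no such $X$, no further partners arise. Otherwise we must consider bead 1 of $X$, and also $Y$, which may have the same type as $P$. We check that the hypotheses of Observation 1 survive.

**Odd patch.** Bead 1 of $X$ attracts only bead 25, and touches the planned site of that bead. Every free site touching $Y$ is at distance at least 3 from beads 1 to 22. So bead 25 is the only bead of $P$ that can touch $Y$. It can touch only bead 25 of $Y$, which is not a partner.

**Even patch.** Bead 1 of $X$ attracts only bead 24. If $X$ lies to the north, this bead touches the planned site of bead 24. If $X$ lies to the east, it touches only the free site $(4,4)$. There bead 24 would make one bond instead of two.

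The exposed side of $Y$ consists of its beads 25, 22, 20, 19 and 18. These can attract only beads 16, 17, 20, 22, 23 and 25 of $P$. The first three are nascent only while the last fixed bead has $y\le1$, whereas sites touching $Y$ have $y\ge4$. For the other three, consider the sites touching $Y$ that they can reach.

- Bead 22 makes at most one bond at such a site, which is its planned number. It cannot reach such a site once bead 21 is fixed.
- Bead 23 makes at most one bond at such a site, against three at its planned site.
- Bead 25 makes at most its planned two bonds. Away from its planned site it makes two only at $(5,4)$, which is not adjacent to the planned site of bead 24.

This fixes all beads up to 24.

**Bead 25.** If the cell aimed at is visited, $(4,4)$ is the only free neighbor of bead 24. Otherwise bead 25 strictly prefers $(4,4)$, as shown above, and we must bound the bonds of bead 1 of the next patch.

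If the next patch is odd, that bead is planned to bind bead 24 of $P$. Its other possible partners are bead 24 of $Y$ and bead 3 of $X$, and neither has a free neighbor.

If the next patch is even and $Y$ is unvisited, that bead has no partner within reach. If $Y$ is visited, it is planned to make two bonds, and it cannot make more. Indeed, the site $(4,4)$ touches only two beads of $X$ and none of $Y$. From the sites of the free cell, its only accessible partners are bead 25 of $Y$ and bead 1 of $X$.

So bead 25 is fixed at $(4,4)$. If both out-neighbors are visited, then so is $Y$. Bead 25 then has no free neighbor, and the folding halts. ∎

## B Technical details for Section 5: proof of Lemma 8

### B.1 The unforced cells

A cell in an odd column has the cell below it as an out-neighbor. Inspecting the bands, such a cell is forced except in three cases.

- The top cell of the column $u=a$ turns.
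- The cell $(1,2)$ of a flap turns.
- The cell $(p,2)$ of band 0, with $p=p(\gamma)$, goes straight. Its flank $(p-1,2)$ is already visited.

In the first two cases the flank is the cell above, which is unvisited or lies in the north block.

A cell in an even column that is entered horizontally has the cell below as its flank, and that cell is already visited. An unforced cell in an even column that is entered from below turns, unless it is the first cell of a flap. The flank of that cell lies in the west block, which is then present. This proves the first assertion of the lemma.

The phases of the two labels in a pair tell whether the flank lies in the same block, in the south or west block, or in the north or east block. In the last case the route always turns. In the other two cases, we show that the pair determines the move.

### B.2 Flank in the same block

Band $k\ge1$ starts at time $T_k=(3k+2)m$ in every route. Consider a band of height $H$ and break $a$ that starts at time $T$.

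- In the first rectangle, the cell $(u,j)$ has time $T+ja+u$ for even $j$, and $T+(j+1)a-1-u$ for odd $j$.
- The cell $(a,j)$ has time $T+Ha+H-1-j$.
- The second rectangle obeys the first two formulas, with $T,a,u$ replaced by $T+H(a+1)$, $m-1-a$ and $u-a-1$.
- A flap adds $f=4$ to the times in rows 0 and 1 of the first rectangle. We put $f=0$ in a band without a flap.

Let band $k\ge1$ have code $c$. Put $\Delta=4(m-p)$ if $k=1$. For $k\ge2$, put $\Delta=2\bar c$, where $\bar c$ is the code of band $k-1$. The cell below $(u,0)$ has time $T_k-1-u$ if it lies in the second rectangle of band $k-1$. Otherwise it has time $T_k-1-u-\Delta$, unless it belongs to a flap.

Let $t$ be the time of an unforced cell and $t'$ the time of its flank. The following tables list all cases in which the flank is an earlier cell of the same block. The lines that name a row refer to cells entered horizontally.

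| Line | Cell of band $k\ge1$ | $t+t'-2T_k$ |
|---|---|---|
| 1 | first rectangle, row 0, above a second rectangle | $f-1$ |
| 2 | first rectangle, row 0, elsewhere | $f-1-\Delta$ |
| 3 | second rectangle, row 0, not above a flap | $2m-2c+1-\Delta$ |
| 4 | $(m-1,0)$, above a flap | $3-2c$ |
| 5 | first rectangle, row 1 | $2m-2c-1+2f$ |
| 6 | first rectangle, row 2 | $4m-4c-1+f$ |
| 7 | second rectangle, row 1 | $6m-4c+3$ |
| 8 | second rectangle, row 2 | $6m-2c+1$ |
| 9 | $(a+1,2)$ | $6m-4c+1$ |
| 10 | $(2,2)$, beside a flap | $2m-2c+5$ |

| Line | Cell of band 0 | $t+t'$ |
|---|---|---|
| 11 | first rectangle, row $j=1,\dots,4$ | $2jp-1$ |
| 12 | $(p,2)$ | $8p+1$ |
| 13 | second rectangle, row $j=1,\dots,4$ | $2jm+(10-2j)p+9-2j$ |
| 14 | $(p+1,j)$, $j=2,4$ | $jm+(10-j)p+9-2j$ |

Every sum $t+t'$ has the form $\alpha m+\sum_{i=1}^{3G}\beta_i101^i+\kappa$ with $|\beta_i|\le24$ and $|\kappa|\le9$. By the choice of $m$, this representation is unique. We claim that it identifies the line.

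The sums that involve $p$ are lines 11 to 14, and lines 2 and 3 with $k=1$. Their values of $(\alpha,\kappa)$ are distinct, except for line 13 with $j=4$ and line 3. Of these two, only line 3 involves $c$.

For the other sums, recall that $2T_k=(6k+4)m$.

- If $\alpha\equiv2\pmod6$, we are in line 6.
- If $\alpha\equiv0\pmod6$, we are in line 3, 5 or 10, and $\kappa$ tells which.
- If $\alpha\equiv4\pmod6$, we are in line 1, 2, 4, 7, 8 or 9. The $\beta_i$ and $\kappa$ separate these, except for line 2 with $f=4$ and line 4. Flaps occur only in even bands, so $k$ is even in the former and odd in the latter.

This proves the claim. The sum therefore also determines $k$, and whichever of $j$, $f$, $p$, $c$ and $\bar c$ occur in its line. In line 3 with $k\ge2$, it first gives the unordered pair $\{c,\bar c\}$. If these differ, then $c$ is the final code and $\bar c$ the pending one.

In line 1 the route always goes straight. In line 2, the code $c$ is determined by the label, $k$, $f$, and the code or break of the previous band. Indeed, the code changes only in band $k_r$, which has a flap exactly when $r\ne0$.

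So in lines 2 to 14 we know the break of the band. The time $t$ then gives the position of the cell in the band, and hence its move. At the last cell of the block, which falls under line 8, the move is determined by the final code $c$.

### B.3 Flank in the south or west block

Such a flank lies on the north or east side of its own block, in that block's frame. It is at an even distance $d$ from that block's exit cell. Let $c$ be the final code of that block.

On the north side, the time of the flank is $m^2-1-d$ if $d<c-1$, and $m^2-1-d-2c$ otherwise. On the east side, if $d\equiv2\pmod6$, the flank ends row 0 of an even band $k$. If $k\ge k_0$, its time is then $T_k+3m-2c+1$. Two facts follow.

**(a)** *If two such flanks have the same time, their distances differ by at most $2C$.* They lie in bands of the same index. If that band is not the last, both are on the east side, and their distances differ by at most 4. If it is the last, both distances lie between $m^2-1-t'-2C$ and $m^2-1-t'$, where $t'$ is the common time.

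**(b)** *If $d\equiv2\pmod6$ and $C\le d\le m/2$, then $d$ and the time determine the displayed symbol.* The time is at least $m^2-3m$ on the north side and smaller on the east side. On the east side the band has index at least $k_0$, by the choice of $m$. In both cases the formula above gives $c$.

Suppose first that the current cell lies in a band $k\ge1$. The route goes straight with such a flank only at the first cell of a band $k_r$ with $r\ne0$. In every route, the time $T_{k_r}$ belongs to that cell, and there $d=3k_r+2$. By (b), the pair determines the symbol of the west block. It also contains both labels, so it determines the reading. The route goes straight exactly when that reading is $r$.

Suppose now that the cell lies in band 0. The first cell of the block, with $t=0$, always turns. The other cells are of three kinds:

1. cells in row 0 of the first rectangle, with $t=d$;
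2. cells in row 0 of the second rectangle, with $t=4p+4+d$ and $d>p$;
3. the cells $(0,2)$ and $(0,4)$, with $d=2$ or $4$ and $t=dp$.

The possible values of $p$ exceed $100C$ and differ from one another by more than $100C$. By (a), two cells with the same pair are therefore of the same kind, and in kind 2 they have the same $p$.

Cells of kind 3 always turn. In kind 2, $p$ and $t$ determine the cell and its move. In kind 1, both cells are $(t,0)$. If one of them turns, then $t=p-1\equiv2\pmod6$. By (b), the two south blocks display the same symbol, so the other cell turns too. ∎
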